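\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\CP}{\mathsf{C}^{\square}\mathsf{P}}
\newcommand{\Lu}{\Lambda^{\mathrm{u}}}
\newcommand{\Lh}{\widehat{\Lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sp}{\mathscr{S}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Chen's map inverts Adams' map]{Chen's map inverts Adams' map for every space}
\author{Claude}
\date{Autonomous unpublished manuscript}

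\begin{document}

\begin{abstract}
Rivera and Wang showed that a chain-level version of Chen's iterated integral map is a left $A_\infty$-homotopy inverse of Adams' map for simply connected spaces. We remove the hypothesis on the space. If the vertices of the simplices of marked points are listed in reverse order, their map takes values in the direct-sum cobar construction. It then extends, by a closed formula, to a natural $A_\infty$-functor which is a two-sided homotopy inverse of Adams' map, for every space and every coefficient ring. This inverse is unique up to natural homotopy, and every representative has infinitely many nonzero components. We also determine all path-connected spaces and all rings for which the map into the totalized cobar construction is a quasi-equivalence. Over $\Z$ or $\mathbb{R}$ the space must be simply connected, and over a field of characteristic $p$ its fundamental group must be a finite $p$-group.
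\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a nonzero commutative ring $R$. For a topological space $X$, let $\PP X(a,b)$ be the space of Moore paths from $a$ to $b$. Concatenation makes the normalized cubical chains on these spaces into a dg category $\CP X$, whose objects are the points of $X$. We compare it with three forms of the cobar construction, all recalled in Section~\ref{sec:constructions}.

\begin{enumerate}[leftmargin=*]
\item \textit{The direct-sum cobar construction} $\Lambda X$, written $\mathsf{Cobar}^{\boxtimes}(\mathcal{C}(X))$ in \cite{RW}. Its morphisms are linear combinations of words $\gen{\sigma_1}\cdots\gen{\sigma_m}$ in nondegenerate singular simplices placed end to end.

\item \textit{Its unnormalized version} $\Lu X$, in which degenerate simplices are kept. The normalization map $q\colon\Lu X\to\Lambda X$ is a quasi-isomorphism on all morphism complexes (Lemma~\ref{lem:normalization}). Adams' construction \cite{Adams} gives a natural transformation $\cA\colon\Lu\Rightarrow\CP$; see Remark~\ref{rem:degenerate} for the choice of domain.

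\item \textit{The totalized cobar construction} $\Lh X$, written $\mathsf{Cobar}^{\prod}(C(X))$ in \cite{RW}, in which infinite sums of words are allowed. There is a natural inclusion $\cG\colon\Lambda\Rightarrow\Lh$.
\end{enumerate}

Rivera and Wang \cite{RW} constructed a natural $A_\infty$-transformation $\cI\colon\CP\Rightarrow\Lh$ whose first component $It$ is a chain-level version of Chen's iterated integral map \cite{Chen}. They proved that its composite with Adams' map is homotopic to $\cG$. For simply connected $X$ they concluded that $\cI_X$ is a quasi-equivalence, and a left homotopy inverse of Adams' map on $1$-reduced chains. For general $X$ they obtained a quasi-equivalence into a different target, built from universal covers, and noted the difficulty of formulating an inverse statement there \cite[Section 5]{RW}.

We show that the inverse statement holds for all spaces, without using covering spaces. The map $It$ depends on a choice of fundamental chains for the simplices $\{0\le t_1\le\dots\le t_n\le1\}$. Our starting point is that, if the vertices of these simplices are listed in reverse order, all components of $It$ with $n\ge2$ vanish. In particular, $It$ then lands in the direct sum.

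The higher homotopies are just as explicit. For composable Moore paths $\gamma_j$ of lengths $T_j$ and numbers $t_j\in[0,1]$, put
\begin{equation}\label{eq:e}
\begin{gathered}
e_k(t_1,\gamma_1,\dots,t_k,\gamma_k)=(\gamma_1*\dots*\gamma_k)(r_k),\\
r_0=0,\qquad r_j=(1-t_j)r_{j-1}+t_j(T_1+\dots+T_j).
\end{gathered}
\end{equation}
Let $\iota$ be the fundamental $1$-simplex of $[0,1]$. For composable chains of paths $x_1,\dots,x_k$, with cubes triangulated in the standard way, define
\begin{equation}\label{eq:K}
\cK[x_1|\cdots|x_k]=\big\langle (e_k)_*(\iota\times x_1\times\dots\times\iota\times x_k)\big\rangle .
\end{equation}

\begin{theorem}\label{thm:lift}
Formula \eqref{eq:K} defines a strictly unital natural $A_\infty$-transformation
\[
\cK\colon\CP\Rightarrow\Lambda .
\]
The first component of $\cG\circ\cK$ equals the iterated integral map defined by the reversed simplices, and $\cG\circ\cK$ is naturally $A_\infty$-homotopic to $\cI$.
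\end{theorem}

Thus $\cK$ is Chen's map with a smaller target. The following is our main result. The symbol $\simeq$ denotes an $A_\infty$-homotopy which is natural in $X$.

\begin{theorem}\label{thm:inverse}
On the category of all topological spaces, $\cK$ is a two-sided $A_\infty$-homotopy inverse of Adams' map. More precisely, $\cK$ is the normalization $q\circ\cL$ of a natural $A_\infty$-transformation $\cL\colon\CP\Rightarrow\Lu$ such that
\[
\cL\circ\cA\simeq\mathrm{id}\qquad\text{and}\qquad\cA\circ\cL\simeq\mathrm{id}.
\]
In particular, $\cK\circ\cA\simeq q$, and $\cK_X$ is an $A_\infty$-quasi-equivalence for every $X$.
\end{theorem}

\begin{remark}
That the direct-sum cobar construction models paths in an arbitrary space is a theorem of Rivera and Zeinalian \cite{RZ}, reproved in \cite[Theorem 1.8]{RW}. What is added here is a natural, explicit inverse and its identification with Chen's map. Our proof uses neither that theorem nor Adams' original one. For the Kan loop group of a reduced simplicial set, Hess and Tonks \cite{HT} constructed a natural deformation retraction onto an extended cobar construction.

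The first component of $\cK$ is essentially the homology suspension, and is closely related to the chain model of the James map in \cite{HPS}. The recursion \eqref{eq:e} is modeled on the iterated contraction by which Eilenberg and Mac Lane compare the bar construction with the $\overline{W}$-construction \cite{EML2}.
\end{remark}

One might hope to replace $\cK$ by a strict dg functor. The next result rules this out. All the categories above have augmentations, and we call a transformation \emph{augmented} if it preserves them.

\begin{theorem}\label{thm:unique}
Let $\mathsf{E}$ be $\Lambda$ or $\Lh$. Any two augmented natural $A_\infty$-transformations $\CP\Rightarrow\mathsf{E}$ are naturally $A_\infty$-homotopic, and each has infinitely many nonzero components.
\end{theorem}

By Theorems~\ref{thm:lift} and~\ref{thm:inverse}, any failure of $\cI_X$ to be a quasi-equivalence comes from the passage from sums to products. We determine exactly when this failure occurs. Recall that an abelian group $W$ is \emph{derived $p$-complete} if $\mathrm{Hom}(\Z[1/p],W)=\mathrm{Ext}(\Z[1/p],W)=0$. The $p$-adic integers $\Z_p$ are an example.

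\begin{theorem}\label{thm:range}
Let $X$ be path-connected. Then $\cI_X\colon\CP X\to\Lh X$ is an $A_\infty$-quasi-equivalence if and only if one of the following holds, where $p$ denotes a prime:
\begin{enumerate}[label=(\alph*)]
\item $X$ is simply connected;
\item $\pi_1X$ is a finite $p$-group and $p$ is nilpotent in $R$;
\item $\pi_1X$ is a finite $p$-group, $R$ is derived $p$-complete, and for each $n\ge2$ the group $\pi_nX\otimes\Z_{(p)}$ is the direct sum of a finitely generated $\Z_{(p)}$-module and a group of finite exponent.
\end{enumerate}
Moreover, if $\pi_1X$ is neither trivial nor a finite $p$-group for some $p$, then $It_X$ fails to induce an isomorphism in every degree $n$ with $H_n(\Omega X;R)\ne0$.
\end{theorem}

\begin{corollary}
Let $X$ be path-connected. Over $\Z$ or a field of characteristic zero, $\cI_X$ is a quasi-equivalence if and only if $X$ is simply connected. Over a field of characteristic $p$, it is one if and only if $\pi_1X$ is a finite $p$-group.
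\end{corollary}

For example, $\cI_{\mathbb{RP}^2}$ is a quasi-equivalence over $\Z_2$ but not over $\Z_{(2)}$. For the wedge of $\mathbb{RP}^2$ with infinitely many $2$-spheres, it is a quasi-equivalence over every $\Z/2^n$ but not over $\Z_2$.

\begin{remark}
The sufficiency of (a) and (b) is known. It follows from Dwyer's theorem that the Eilenberg--Moore spectral sequence converges strongly exactly when the fundamental group acts nilpotently on the homology of the fiber \cite{Dwyer}. See also \cite{DGI,BGO} for formulations over a field in terms of derived completeness. The new parts of Theorem~\ref{thm:range} are case (c) and the necessity. The latter assumes only a quasi-isomorphism onto the totalization, which is weaker than strong convergence, as (c) shows.
\end{remark}

\section{Main Constructions}\label{sec:constructions}

Composition is written from left to right, and the Koszul sign rule is in force. We write $C$ for normalized simplicial chains over $R$, with the Alexander--Whitney coproduct $\Delta$ and the counit $\eps$. The shuffle product $\times$ is associative and graded commutative, and it is a map of coalgebras \cite[Section 17]{EM}. Since the chains are normalized,
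\begin{equation}\label{eq:projection}
(\mathrm{pr}_Z)_*(y\times z)=\eps(y)z\qquad\text{for }y\in C(Y),\ z\in C(Z).
\end{equation}
The triangulation $\lambda\mapsto\lambda_*(\iota\times\dots\times\iota)$ of singular cubes is a chain map which preserves cross products. We apply it to morphisms of $\CP X$ without further mention. Moore paths are topologized as pairs consisting of a length and a map on $[0,\infty)$ which is constant after that time.

\subsection{Three versions of the cobar construction}
We define these for a simplicial set $S$, and apply them to a space through its singular complex. In each case the objects are the vertices of $S$.

\subsubsection{The direct-sum versions}
The non-unital dg category $\Lu S$ is freely generated by symbols $\gen\sigma$, one for each $n$-simplex $\sigma$ with $n\ge1$. The symbol $\gen\sigma$ has degree $n-1$ and goes from the first vertex of $\sigma$ to the last. Its differential is
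\begin{equation}\label{eq:D}
D\gen\sigma=\sum_{i=1}^{n-1}(-1)^i\big(\gen{\sigma_{0\dots i}}\gen{\sigma_{i\dots n}}-\gen{d_i\sigma}\big).
\end{equation}
The unital dg category $\Lambda S$ is obtained by setting degenerate edges equal to identities and all other degenerate simplices equal to zero \cite{RZ}. The composable words in nondegenerate simplices, including the empty words, form a basis. The quotient map is $q$. The augmentation $\eps$ sends each word of degree zero to $1$.

\subsubsection{The totalized version}
Put $\Lh S(a,b)=\prod_{n\ge0}(s^{-1}C(S))^{\otimes n}$, with the product taken in each degree. Composition is concatenation, and $\eps$ is the component with $n=0$. The differential is
\[
Dw=D_0w-s^{-1}a\cdot w+(-1)^{|w|}w\cdot s^{-1}b .
\]
Here $D_0$ is the derivation with $D_0s^{-1}c=-s^{-1}\partial c+\sum(-1)^{|c'|}s^{-1}c'\cdot s^{-1}c''$, where $\Delta c=\sum c'\otimes c''$. So if $c$ is a chain of positive degree whose simplices start at $a$ and end at $b$, then in $\Lh S(a,b)$ we have
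\begin{equation}\label{eq:Dhat}
\begin{gathered}
D1=s^{-1}b-s^{-1}a,\\
Ds^{-1}c=-s^{-1}\partial c+\sum_{|c'|,|c''|>0}(-1)^{|c'|}s^{-1}c'\cdot s^{-1}c''.
\end{gathered}
\end{equation}
A weak equivalence of simplicial sets induces quasi-isomorphisms on these complexes, since it does so on each $C(S)^{\otimes n}$ and the filtration by $n$ is complete.

\subsection{The maps $\cA$, $\cG$ and $It$}

\subsubsection{Adams' map}
Path spaces of simplices are contractible. Starting with the straight path $\theta_1$, one can therefore choose chains $\theta_n\in C^\square_{n-1}(\PP\Delta^n(v_0,v_n))$ whose boundaries follow the pattern \eqref{eq:D}. Adams' map is the multiplicative extension $\cA\colon\Lu X\to\CP X$ of $\gen\sigma\mapsto\sigma_*\theta_n$. Our results hold for every such choice.

\begin{remark}\label{rem:degenerate}
In \cite{RW} this formula is written on normalized chains. Taken literally, it sends a degenerate edge to a constant path of positive length, which is not an identity of $\PP X$. For this reason we define $\cA$ on $\Lu$ and keep track of $q$. The map $\cK$ needs no such precaution.
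\end{remark}

\subsubsection{The inclusion $\cG$}
Set $\cG\gen\sigma=1+s^{-1}\sigma$ if $\sigma$ is an edge, and $\cG\gen\sigma=s^{-1}\sigma$ otherwise. By \eqref{eq:D} and \eqref{eq:Dhat}, this defines an augmented dg functor. It is injective, because it sends a basis word to the same word plus shorter ones.

\subsubsection{The iterated integral map}
Write $\Delta^n=\{0\le t_1\le\dots\le t_n\le1\}$. The coface $d^i$ repeats the $i$th entry of the list $0,t_1,t_2,\dots,1$, counting from zero. Following \cite[Section 2.2.2]{RW}, choose chains $u_n\in C_n(\Delta^n)$ such that $u_0$ is the point and $\partial u_n=\sum_i(-1)^id^i_*u_{n-1}$. For a path $\gamma$ of length $T$, let $\mathrm{Ev}_n(t,\gamma)=(\gamma(t_1T),\dots,\gamma(t_nT))$. In our sign conventions, the iterated integral map is
\begin{equation}\label{eq:It}
It^u(x)=\Big((-1)^{n(n+1)/2}(s^{-1})^{\otimes n}AW\,(\mathrm{Ev}_n)_*(u_n\times x)\Big)_{n\ge0},
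\end{equation}
where $AW\colon C(X^n)\to C(X)^{\otimes n}$ is the Alexander--Whitney map. The default choice in \cite{RW} is $u_n=\mathrm{id}_{\Delta^n}$. All we use about $\cI$ is that it is a natural $A_\infty$-transformation extending such a map \cite[Theorem 1.2]{RW}.

Let $p_j$ be the vertex of $\Delta^n$ whose last $j$ coordinates are $1$ and whose other coordinates are $0$. The coface $d^i$ misses $p_{n-i}$, so the cosimplicial order of the vertices is $p_n,\dots,p_0$. The \emph{reversed simplex} is the affine simplex $\rho_n=[p_0,\dots,p_n]$. Since $\partial\rho_n=\sum_i(-1)^{n-i}d^i_*\rho_{n-1}$, the chains
\begin{equation}\label{eq:reversed}
u_n=(-1)^{n(n+1)/2}\rho_n
\end{equation}
are an admissible choice.

\section{Construction of $\cK$ (Theorem~\ref{thm:lift}) and $\cL$ (Theorem~\ref{thm:inverse})}

We first verify the $A_\infty$-relations for \eqref{eq:K} directly. All the homotopies then come from one acyclic models lemma.

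To keep the signs simple we use the bar construction. For a dg category $\mathsf{D}$, let $\mathsf{BD}$ be spanned by the multilinear composable words $w=[x_1|\cdots|x_k]$ with $k\ge1$, of degree $\sum(|x_i|+1)$. Write $w'_j=[x_1|\cdots|x_j]$ and $w''_j=[x_{j+1}|\cdots|x_k]$, and put
\[
dw=-\sum_{j=1}^k(-1)^{|w'_{j-1}|}[\cdots|\partial x_j|\cdots]+\sum_{j=1}^{k-1}(-1)^{|w'_j|}[\cdots|x_jx_{j+1}|\cdots].
\]
Let $\mathsf{E}$ be a dg category with the same objects. The graded maps $\mathsf{BD}\to\mathsf{E}$ which preserve sources and targets form a dg algebra, with
\[
\nabla F=DF-(-1)^{|F|}Fd,\qquad (F\smile G)(w)=\sum_{j=1}^{k-1}(-1)^{|G||w'_j|}F(w'_j)G(w''_j).
\]
An \emph{$A_\infty$-functor} which is the identity on objects is an element $F$ of degree $-1$ with $\nabla F=F\smile F$. Its $k$th component $F_k$ is its restriction to words of length $k$. An \emph{$A_\infty$-homotopy} from $F$ to $F'$ is an element $H$ of degree $0$ with
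\[
\nabla H=F-F'+F\smile H-H\smile F'.
\]
After desuspension these are the usual notions. No unit condition is imposed unless we say so. If $\mathsf{D}$ is non-negatively graded, then $\eps F_k=0$ for $k\ge2$ by degree, so $F$ is augmented as soon as $\eps F_1=\eps$.

\subsection{The $A_\infty$-relations}
For $x_j\in C(\PP X(a_{j-1},a_j))$ and $w=[x_1|\cdots|x_k]$, set
\[
\kappa w=(e_k)_*(\iota\times x_1\times\dots\times\iota\times x_k)\in C_{|w|}(X),
\]
with the conventions $\kappa w'_0=a_0$ and $\kappa w''_k=a_k$. In each shuffle simplex, all $t_j$ are $0$ at the first vertex and $1$ at the last. Hence the simplices of $\kappa w$ start at $a_0$ and end at $a_k$, and $\cK w=\gen{\kappa w}$ is well defined when $|w|\ge2$. When $|w|=1$, formula \eqref{eq:K} means the linear extension of $\cK[\gamma]=\gen{t\mapsto\gamma(tT)}$. In all cases,
\begin{equation}\label{eq:GK}
\cG\cK w=\eps(w)+s^{-1}\kappa w,
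\end{equation}
where $\eps[x]=\eps(x)$ and $\eps$ vanishes on longer words.

\begin{lemma}\label{lem:kappa}
We have
\begin{align}
\partial\kappa w&=\kappa\,dw+\eps(x_1)\kappa w''_1+(-1)^{|w|}\eps(x_k)\kappa w'_{k-1},\label{eq:boundary}\\
\Delta\kappa w&=\sum_{j=0}^k\kappa w'_j\otimes\kappa w''_j.\label{eq:coproduct}
\end{align}
\end{lemma}

\begin{proof}
The recursion \eqref{eq:e} has the following three properties, where $e_0$ stands for the appropriate endpoint.
\begin{enumerate}[label=(\roman*)]
\item If $t_j=0$ and $j<k$, then $e_k=e_{k-1}(\dots,\gamma_{j-1},t_{j+1},\gamma_j*\gamma_{j+1},\dots)$.
\item If $t_i=0$ for all $i>j$, then $e_k=e_j(t_1,\gamma_1,\dots,t_j,\gamma_j)$.
\item If $t_j=1$, then $e_k=e_{k-j}(t_{j+1},\gamma_{j+1},\dots,t_k,\gamma_k)$.
\end{enumerate}

Expand $\partial\kappa w$ by the Leibniz rule. The terms containing $\partial x_j$ give the first sum in $dw$. The face $t_j=0$ carries the sign $-(-1)^{|w'_{j-1}|}$. For $j<k$, we use (i) and move $x_j$ past the next $\iota$. This changes the sign to $(-1)^{|w'_j|}$ and gives the second sum in $dw$. For $j=k$, (ii) and \eqref{eq:projection} give the last term of \eqref{eq:boundary}. By (iii) and \eqref{eq:projection}, the face $t_j=1$ contributes zero if $j>1$, and $\eps(x_1)\kappa w''_1$ if $j=1$. This proves \eqref{eq:boundary}.

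Since the shuffle product is a map of coalgebras,
\[
\Delta(\iota\times x_i)=\sum(\iota\times x_i')\otimes(\{1\}\times x_i'')+\sum(-1)^{|x_i'|}(\{0\}\times x_i')\otimes(\iota\times x_i''),
\]
and $\Delta\kappa w$ is obtained by multiplying these $k$ expressions and applying $e_k$ to both factors. In a given term, let $j$ be the last index at which the first sum is used, and let $j=0$ if there is none.

The right factor has $t_j=1$ if $j>0$. By (iii) and \eqref{eq:projection}, it vanishes unless for every $i\le j$ the first sum is used and $|x_i''|=0$. The left factor has $t_i=0$ for all $i>j$. By (ii), it vanishes unless $|x_i'|=0$ for all $i>j$. The surviving terms have no Koszul signs, because every transposition involves a factor of degree zero. By counitality they add up to $\kappa w'_j\otimes\kappa w''_j$.
\end{proof}

\begin{proposition}\label{prop:K}
$\cK$ is an augmented, strictly unital, natural $A_\infty$-transformation.
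\end{proposition}

\begin{proof}
It is clearly natural and augmented. As $\cG$ is injective, it suffices to check $\nabla F=F\smile F$ for $F=\cG\cK$. For $k=1$, equations \eqref{eq:Dhat}, \eqref{eq:GK} and Lemma~\ref{lem:kappa} give
\[
(\nabla F)[x]=\eps(x)D1-\eps(x)(s^{-1}a_1-s^{-1}a_0)=0.
\]
For $k\ge2$ they give
\begin{align*}
(\nabla F)(w)={}&\sum_{j=1}^{k-1}(-1)^{|w'_j|}s^{-1}\kappa w'_j\cdot s^{-1}\kappa w''_j\\
&-\eps(x_1)s^{-1}\kappa w''_1-(-1)^{|w|}\eps(x_k)s^{-1}\kappa w'_{k-1}+\eps(dw).
\end{align*}
Here $\eps(dw)$ equals $-\eps(x_1)\eps(x_2)$ if $k=2$, and zero otherwise. The right side is therefore the expansion of $\sum_j(-1)^{|w'_j|}F(w'_j)F(w''_j)$.

The map $\cK_1$ sends a path of length zero to a degenerate edge, which is an identity. Now let $k\ge2$ and let $x_j$ be a path of length zero. If $j=1$, then $e_k$ is independent of $t_1$, so $\kappa w=0$. If $j>1$, then $e_k$ depends on $(t_{j-1},t_j)$ only through the symmetric function $(1-t_{j-1})(1-t_j)$. The images of the two simplices of $\iota\times\iota$ under this function cancel, so again $\kappa w=0$.
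\end{proof}

\subsection{Acyclic models}
By a \emph{model} we mean a compact contractible polyhedron.

\begin{lemma}\label{lem:normalization}
For every simplicial set $S$, the map $q\colon\Lu S(a,b)\to\Lambda S(a,b)$ is a surjective quasi-isomorphism.
\end{lemma}

\begin{proof}
Surjectivity is clear. A word $w=\gen{\sigma_1}\cdots\gen{\sigma_m}$ is a map to $S$ from a necklace, that is, from an end-to-end wedge of simplices. Label a vertex of the necklace $x$ if it is the first or last vertex of one of these simplices, and $y$ otherwise. Then $|w|$ is the number of $y$'s. By \eqref{eq:D}, $Dw$ is the alternating sum, over the $y$'s, of ``delete this vertex'' minus ``cut at this vertex''.

Each $\sigma_i$ is in a unique way the pullback of a nondegenerate simplex $\tau_i$ along a surjection. Call the word formed by the $\tau_i$ of positive dimension the \emph{core} of $w$. Filter $\Lu S(a,b)$ by the degree of the core, and $\Lambda S(a,b)$ by degree. These increasing filtrations are finite in each degree, and $q$ preserves them.

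A deletion or a cut at a vertex lying over an $x$-vertex of the core leaves the core unchanged. So does the deletion of one of several vertices lying over the same $y$-vertex of the core. Every other term of $D$ lowers the degree of the core. Hence the associated graded complex of $\Lu S(a,b)$ is a direct sum indexed by the cores $c$.

Let $U$ be the free dg algebra on $x$ and $y$, with $|x|=0$, $|y|=1$ and $dy=1-x$. A word with core $c$ is determined by the strings of labels lying over the vertices of $c$. The summand indexed by $c$ is thus a tensor product with one factor for each vertex of $c$:
\begin{itemize}
\item $xU$ for the first vertex and $Ux$ for the last, or the single factor $xUx$ if $c$ is empty;
\item the ideal $UxU$ for every other $x$-vertex;
\item $U/(UxU+R)$, with basis $y,y^2,\dots$, for every $y$-vertex.
\end{itemize}
Now $U$ is the tensor algebra on a contractible complex, so its homology is $R$. The algebra $U/UxU$ is acyclic, since $dy=1$ in it. Hence the factors of the first two kinds have homology $R$, generated by the lowest power of $x$ they contain. Those of the third kind have homology $R$, generated by $y$.

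All the factors are bounded-below complexes of free modules. So the summand has homology $R$, generated by $c$ itself, or by a degenerate edge if $c$ is empty. Thus $q$ is a quasi-isomorphism on associated graded complexes.
\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $\mathsf{E}$ be one of $\CP$, $\Lh$, $\Lambda$, $\Lu$. For every model $Y$ and all $a,b\in Y$, the augmentation $\mathsf{E}Y(a,b)\to R$ is a surjective quasi-isomorphism.
\end{lemma}

\begin{proof}
For $\CP$, the space $\PP Y(a,b)$ is contractible. For $\Lh$ we may replace $Y$ by a point $a$. Then $D(s^{-1}a)^n$ is $-(s^{-1}a)^{n+1}$ for odd $n$ and zero for even $n$, which gives the claim. By Lemma~\ref{lem:normalization}, it remains to treat $\Lambda$.

Let $S$ be the singular complex of $Y$, and let $S^{\triangleright}$ be the cone on $S$ with final vertex $\infty$. Since $S$ is a contractible Kan complex, there is a retraction $S^\triangleright\to S$ which collapses the edge $b\star\infty$ to $b$. Right multiplication by $\gen{b\star\infty}$ therefore makes $\Lambda S(a,b)$ a retract of $\Lambda S^\triangleright(a,\infty)$, compatibly with augmentations.

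The complex $\Lambda S^\triangleright(a,\infty)$ has a basis of words $w\gen{\tau\star\infty}$, where $w$ is a basis word of $\Lambda S$ and $\tau$ is nondegenerate. Filter it by the sum $N$ of the dimensions of the simplices in a word. The piece $N=1$ is $R\gen{a\star\infty}$. In a graded piece with $N>1$, the words with $\dim\tau=0$ span a subcomplex. The component of the differential from the remaining words to this subcomplex is
\[
w\gen{\tau\star\infty}\longmapsto\pm w\gen\tau\gen{v\star\infty},
\]
where $v$ is the last vertex of $\tau$. This is a bijection of bases up to sign. So the graded piece is the cone of an isomorphism, and is acyclic.
\end{proof}

The next lemma is a form of the acyclic models argument for twisting cochains; compare \cite{GM} and \cite[Section 3.2]{RW}.

\begin{lemma}\label{lem:models}
Let $\mathsf{D}$ be $\Lu$ or $\CP$. Let $\mathsf{E}$ be a functor assigning to each space a possibly non-unital dg category on its set of points. Let $\mathsf{N}\subset\mathsf{E}$ be a natural dg ideal whose morphism complexes are acyclic on models.
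\begin{enumerate}
\item If $F\colon\mathsf{BD}\to\mathsf{E}$ is natural of degree $-1$ and $\nabla F-F\smile F$ takes values in $\mathsf{N}$, then $F$ is congruent modulo $\mathsf{N}$ to a natural $A_\infty$-transformation.
\item Two natural $A_\infty$-transformations $F,F'\colon\mathsf{D}\Rightarrow\mathsf{E}$ which are congruent modulo $\mathsf{N}$ are naturally homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $\mathsf{D}X(a,b)$ as a functor of the bipointed space $(X,a,b)$. We claim it is naturally chain homotopy equivalent to a non-negatively graded complex which is \emph{free on models}. This means that each term is a direct sum of functors $R[\mathrm{Hom}(Y,-)]$, with $Y$ a bipointed model.

The complex $\Lu X(a,b)$ is itself free on necklaces. For $\CP$, rescale a path of length $T$ linearly to length $(1-s)T+s$, for $0\le s\le1$. This is continuous also at $T=s=0$, because the original path is evaluated only at times in $[0,T]$. We obtain a natural deformation retraction of $\PP X(a,b)$ onto the paths of length one. Normalized cubical chains are naturally chain homotopy equivalent to unnormalized simplicial chains \cite{EML1}. Finally, a $d$-simplex of paths of length one is a bipointed map to $X$ from the unreduced suspension of $\Delta^d$, which is a model. This proves the claim.

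End-to-end wedges of models are models. So the claim also holds for
\[
\mathsf{D}X(a_0,a_1)\otimes\dots\otimes\mathsf{D}X(a_{k-1},a_k),
\]
as a functor of $(X,a_0,\dots,a_k)$. It follows that the complex of natural graded maps from this tensor product to $\mathsf{N}X(a_0,a_k)$ is acyclic. Indeed, we may replace the source by a complex which is free on models, and then construct a primitive of any cycle on the generators, by induction on their degree. Denote the differential of this complex by $\nabla_0$. It is the part of $\nabla$ which preserves word length.

For (1), put $Q=\nabla F-F\smile F$, so that $\nabla Q=F\smile Q-Q\smile F$. Suppose $Q_j=0$ for $j<k$. Then $\nabla_0Q_k=0$, so $Q_k=\nabla_0\phi$ for a natural map $\phi$ into $\mathsf{N}$. Replacing $F_k$ by $F_k-\phi$ makes $Q_k$ vanish and leaves the earlier components unchanged. Induction on $k$ proves (1).

For (2), start with $H=0$ and put $Q=\nabla H-F+F'-F\smile H+H\smile F'$. This takes values in $\mathsf{N}$ whenever $H$ does, and $\nabla Q=F\smile Q+Q\smile F'$. The same induction, now correcting $H_k$, makes $Q$ vanish.
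\end{proof}

\subsection{Proof of Theorem~\ref{thm:lift}}
The first assertion is Proposition~\ref{prop:K}. Both $\cG\cK$ and $\cI$ are augmented, so they are homotopic by Lemmas~\ref{lem:acyclic} and~\ref{lem:models}(2), with $\mathsf{N}=\ker\eps$. It remains to compute \eqref{eq:It} for the chains \eqref{eq:reversed}.

Let $x\in C(\PP X(a,b))$ and $n\ge1$. Consider a shuffle simplex of $\rho_n\times x$, with vertices $0,\dots,m$. The coordinate $t_j$ is affine on it. It equals $0$ at the vertices before some $m_j\ge1$ and equals $1$ from $m_j$ on. The order of the vertices of $\rho_n$ gives
\[
m_1>m_2>\dots>m_n .
\]
In a term of the Alexander--Whitney formula, let $j$ be the first index whose tensor factor has positive dimension. This factor is $\gamma(t_jT)$ restricted to a face $[0,\dots,i]$, and the earlier factors equal $a$. If $i<m_j$, the $j$th factor is constant, hence degenerate. If $i\ge m_j$, all later factors are constant at $b$, so the term vanishes unless $i=m$. Summing over the shuffles gives
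\[
AW(\mathrm{Ev}_n)_*(\rho_n\times x)=\sum_{j=1}^na^{\otimes(j-1)}\otimes(e_1)_*\big((t_j)_*\rho_n\times x\big)\otimes b^{\otimes(n-j)}.
\]
For $n\ge2$, the affine simplex $(t_j)_*\rho_n$ has two equal consecutive vertices, so the sum is zero. For $n=1$ the sum is $\kappa[x]$. Hence $It^u(x)=\eps(x)+s^{-1}\kappa[x]$, which is $\cG\cK[x]$ by \eqref{eq:GK}. \qed

\subsection{Proof of Theorem~\ref{thm:inverse}}
Normalized simplicial chains are naturally a direct summand of unnormalized chains. Lift each $x_j$ in this way, and evaluate \eqref{eq:K} with the unnormalized shuffle product. This gives a natural map $F\colon\mathsf{B}\CP\to\Lu$ of degree $-1$ with $qF=\cK$.

By Proposition~\ref{prop:K}, $\nabla F-F\smile F$ takes values in $\ker q$, which is acyclic by Lemma~\ref{lem:normalization}. Lemma~\ref{lem:models}(1) yields a natural $A_\infty$-transformation $\cL$ with $q\cL=\cK$.

The composites $\cL\cA$ and $\cA\cL$ are augmented, so they agree with the identity modulo $\ker\eps$. By Lemmas~\ref{lem:acyclic} and~\ref{lem:models}(2), both are naturally homotopic to the identity. In particular, $\cL_1$ is a chain homotopy equivalence. Hence $\cK_1=q\cL_1$ is a quasi-isomorphism, and $\cK\cA=q\cL\cA\simeq q$. \qed

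\begin{remark}
The arguments apply equally in the category of locally path-connected, semilocally simply connected spaces used in \cite{RW}. The target $\mathsf{C^P}$ of \cite[Theorem 1.10]{RW} agrees with $\Lh$ on models. So Lemma~\ref{lem:models} also gives $\widetilde{\cI}\simeq\widetilde{\cG}\circ\cK$, in the notation of that theorem. Both of the versions of Chen's map in \cite{RW} thus factor through $\cK$ up to natural homotopy.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:unique}}
Uniqueness follows from Lemmas~\ref{lem:acyclic} and~\ref{lem:models}(2). Suppose that an augmented natural $A_\infty$-transformation $F$ has only finitely many nonzero components. Composing with $\cG$ if necessary, and reducing modulo a maximal ideal, we may assume that $\mathsf{E}=\Lh$ and that $R$ is a field. Let $F_m$ be the last nonzero component.

Suppose $m\ge2$. On words of length $2m$, the equation $\nabla F=F\smile F$ reads $F_m\smile F_m=0$. Choose a space $X$ and a word $w$ from $a$ to $b$ with $F_m(w)\ne0$. Push $w$ into $X\times X$ along $z\mapsto(z,a)$ and along $z\mapsto(b,z)$. The two resulting words are composable. Their images under $F_m$ are nonzero, since both embeddings admit retractions. The product of these images is then nonzero, as one sees from their shortest components. This is a contradiction.

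So $m=1$, and $F$ is strictly multiplicative. Let $\gamma$ be the unit-speed path from $0$ to $1$ in $[0,1]$, and write $F[\gamma]=1+s^{-1}c+\cdots$. Since $F[\gamma]$ is a cycle, $\partial c=\{1\}-\{0\}$. Now cut $\gamma$ into $N$ equal parts. By multiplicativity and naturality, $c$ is a sum of chains supported in intervals of length $1/N$. This holds for every $N$, whereas a nondegenerate $1$-simplex has an image of positive diameter. Hence $c=0$, again a contradiction. \qed

\section{The totalized cobar construction and the fundamental group}

In this section we prove Theorem~\ref{thm:range}. Let $X$ be path-connected and fix $b\in X$. Put $\pi=\pi_1(X,b)$, and let $Y$ be the identity component of $\Omega X=\PP X(b,b)$. All objects of $H_0(\CP X)$ are isomorphic, so it suffices to study $It_X$ on the endomorphisms of $b$.

Let $S$ be the simplicial set of singular simplices with all vertices at $b$. It is a deformation retract of the singular complex of $X$. Put $V=s^{-1}C_{>0}(S)$, and consider the dg algebras
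\[
A=\bigoplus_{n\ge0}V^{\otimes n}\ \subset\ \widehat A=\prod_{n\ge0}V^{\otimes n}\ \subset\ \Lh S(b,b).
\]
Thus $\widehat A=\varprojlim A/J^n$, where $J$ is the augmentation ideal of $A$. The algebra $\widehat A$ is the conormalization of the totalization $\Lh S(b,b)$, so its inclusion into $\Lh X(b,b)$ is a quasi-isomorphism.

The functor $\cG$ identifies $\Lambda S(b,b)$ with $A$. The inclusion $\Lambda S(b,b)\subset\Lambda X(b,b)$ has a retraction, and its image contains the values of $\cK$ on chains of loops at $b$. By Theorem~\ref{thm:inverse}, $\cK$ therefore induces a ring isomorphism $H_*(\Omega X;R)\cong H_*(A)$. By Theorem~\ref{thm:lift}, the map induced by $It_X$ on homology is identified with
\begin{equation}\label{eq:completion}
H_*(A)\longrightarrow H_*(\widehat A).
\end{equation}
This is a map of left $\Z[\pi]$-modules, and $H_n(A)\cong\Z[\pi]\otimes H_n(Y;R)$. From now on, tensor products of abelian groups are over $\Z$.

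\subsection{The restriction on the fundamental group}
Let $\mathfrak a$ be the augmentation ideal of $\Z[\pi]$. Call a $\Z[\pi]$-module $M$ \emph{summable} if, for all $z_1,z_2,\ldots\in\mathfrak a$, the map
\begin{equation}\label{eq:telescope}
\prod_{i\ge1}M\longrightarrow\prod_{i\ge1}M,\qquad(m_i)\longmapsto(m_i-z_im_{i+1})
\end{equation}
is bijective. This is a weak form of Bousfield's $H\Z$-locality \cite{Bousfield}. An abelian group is derived $p$-complete exactly when \eqref{eq:telescope} is bijective for $z_i=p$.

Since products are exact, both properties pass to kernels, cokernels, extensions, products and direct summands. Groups killed by a power of $p$ are derived $p$-complete. A derived $p$-complete group $W$ is a $\Z_{(p)}$-module, and it vanishes if $pW=W$; see \cite[Chapter VI]{BK}.

\begin{lemma}\label{lem:summable}
Each $H_n(\widehat A)$ is summable.
\end{lemma}

\begin{proof}
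Represent the $z_i$ by elements of $J$ of degree zero. Formula \eqref{eq:telescope} then defines a chain automorphism of $\prod_i\widehat A$, with inverse $(c_i)\mapsto(\sum_{j\ge i}z_i\cdots z_{j-1}c_j)$. Homology commutes with products.
\end{proof}

\begin{lemma}\label{lem:group}
Let $\pi\ne1$ and let $W\ne0$ be an abelian group. If $\Z[\pi]\otimes W$ is summable, then $\pi$ is a finite $p$-group for some prime $p$, and $W$ is derived $p$-complete.
\end{lemma}

\begin{proof}
For every subgroup $G\subset\pi$, the module $\Z[G]\otimes W$ is summable over $G$, being a direct summand. Also, for $z\in\mathfrak a$, the element $1-z$ acts bijectively on any summable module. Indeed, with all $z_i=z$ the map \eqref{eq:telescope} commutes with the shift, so it is bijective on constant sequences.

If $g\in\pi$ had infinite order, then every nonzero multiple of $1-g+g^2$ in $W[g,g^{-1}]$ would have at least two nonzero coefficients. Multiplication by $1-g+g^2$ would not be surjective. So $\pi$ is a torsion group.

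Let $g$ have prime order $p$. The image of $1-g$ on $\Z[\gen g]\otimes W$ is summable, and is isomorphic to $W^{p-1}$ as a group. The element $p-(1+g+\dots+g^{p-1})$ of $\mathfrak a$ acts on it as $p$. Hence $W$ is derived $p$-complete. A nonzero group has this property for at most one prime, so $\pi$ is a $p$-group. Since $W/pW\ne0$, passing to a cokernel and a summand shows that $\mathbb{F}_p[G]$ is summable over every subgroup $G$.

The last step uses descending chains of principal ideals, in the manner of Bass \cite{Bass}. Suppose $\pi$ is infinite, and take $G$ countably infinite. Choose $g_1,g_2,\ldots\in G$ so that all the products
\[
w_n=(1-g_1)\cdots(1-g_n)\in\mathbb{F}_p[G],\qquad w_0=1,
\]
are nonzero. For this it is enough to make the supports of $w_{n-1}$ and $w_{n-1}g_n$ disjoint. Put $z_i=1-g_i$. Then $w_{n-1}\notin w_n\mathbb{F}_p[G]$. Otherwise $w_{n-1}(1-z_ny)=0$ for some $y$, whereas $1-z_ny$ has a right inverse.

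For each sequence $(c_i)$ of zeros and ones, solve $m_i-z_im_{i+1}=c_i$ in $\mathbb{F}_p[G]$. For all $n$ we get
\[
m_1\equiv c_1w_0+\dots+c_nw_{n-1}\pmod{w_n\mathbb{F}_p[G]}.
\]
Looking at the first index where two sequences differ, we see that distinct sequences give distinct elements $m_1$. This is impossible, because $\mathbb{F}_p[G]$ is countable.
\end{proof}

\subsection{The restriction on the higher homotopy groups}
Let $\Sp$ be the class of abelian groups $\Gamma$ such that $p^N(\Gamma\otimes\Z_{(p)})$ is a finitely generated $\Z_{(p)}$-module for some $N$. Equivalently, $\Gamma\otimes\Z_{(p)}\cong\Z_{(p)}^s\oplus T$, with $s$ finite and $T$ of finite exponent. This is the condition in Theorem~\ref{thm:range}(c).

The class $\Sp$ is closed under subgroups, quotients and extensions, and under tensor and torsion products of its members. It contains $H_i(K(\Gamma,1);\Z)$ for all $\Gamma\in\Sp$. This follows from the K\"unneth formula, since $T$ is a direct sum of cyclic groups of bounded order.

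Serre's Hurewicz theorem modulo a class \cite[Chapter 9, Section 6]{Spanier} therefore applies to simply connected spaces and to path-connected $H$-spaces. It says that the homotopy groups in degrees below $m$ lie in $\Sp$ if and only if the integral homology groups do. In that case the Hurewicz map in degree $m$ has kernel and cokernel in $\Sp$.

\begin{lemma}\label{lem:higher}
Suppose that $p$ is not nilpotent in $R$, and that $H_n(Y;R)$ is derived $p$-complete for all $n\ge0$. Then $\pi_nY\in\Sp$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The ring $R=H_0(Y;R)$ is derived $p$-complete, and
\begin{equation}\label{eq:pure}
p^j\notin p^{j+1}R\qquad\text{for all }j\ge0.
\end{equation}
Indeed, if $p^j=p^{j+1}r$, then $m_i=p^jr^{i-1}$ is a nonzero solution of $m_i=pm_{i+1}$.

Suppose the conclusion fails, and let $m\ge1$ be least with $H_m(Y;\Z)\notin\Sp$. We will use completeness to produce a class in $H_{2m}(Y;R)$ which no finite chain can represent.

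\emph{Step 1.} The cokernel of the Hurewicz map $\pi_mY\otimes\Z_{(p)}\to H_m(Y;\Z_{(p)})$ has the form $\Z_{(p)}^s\oplus T$ with $p^cT=0$. Let $\Gamma$ be the kernel of the resulting projection $H_m(Y;\Z_{(p)})\to\Z_{(p)}^s$. Then $\Gamma$ is a direct summand, $\Gamma\notin\Sp$, and $p^c\Gamma$ lies in the image of this Hurewicz map. The group $\Gamma\otimes R$ is a direct summand of $H_m(Y;R)$, so it is derived $p$-complete.

Choose a basic submodule $\Gamma_0\subset\Gamma$, for instance the localization of a $p$-basic subgroup \cite[Section 32]{Fuchs}. Thus $\Gamma_0$ is a direct sum of cyclic $\Z_{(p)}$-modules, $\Gamma/\Gamma_0$ is divisible, and $\Gamma_0/p^N\Gamma_0\cong\Gamma/p^N\Gamma$ for all $N$.

We claim that $\Gamma_0\notin\Sp$. Otherwise $\Gamma_0\otimes R$ is derived $p$-complete. Then $(\Gamma/\Gamma_0)\otimes R$ is derived $p$-complete and divisible, hence zero. But $\Gamma/\Gamma_0$ is then a nonzero divisible $\Z_{(p)}$-module, so it maps onto $\Z/p^\infty$. By \eqref{eq:pure}, the group $\Z/p^\infty\otimes R=\varinjlim R/p^jR$ is nonzero. This contradiction proves the claim. Consequently, for every $N$, infinitely many of the cyclic summands of $\Gamma_0$ have order at least $p^N$, possibly infinite.

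\emph{Step 2.} Put $N_j=(j+1)(2j+2c)+1$. Choose generators $x_0,y_0,x_1,y_1,\dots$ of distinct cyclic summands, with $x_j$ and $y_j$ of order at least $p^{N_j}$. By the surjectivity of \eqref{eq:telescope}, there is a class $z\in H_{2m}(Y;R)$ such that, for every $N$,
\[
z\equiv\sum_{j<N}p^j\,(p^cx_j)(p^cy_j)\pmod{p^NH_{2m}(Y;R)}.
\]
The products here are Pontryagin products. Represent $z$ by a linear combination of $r$ singular simplices, and put $N=N_r$.

For $r\le i\le2r$, the coefficients of $x_i$ and $y_i$ define homomorphisms
\[
H_m(Y;\Z_{(p)})\to\Gamma/p^N\Gamma\cong\Gamma_0/p^N\Gamma_0\to\Z/p^N.
\]
Lift them to classes $\alpha_i,\beta_i\in H^m(Y;\Z/p^N)$. For spherical classes $x$ and $y$, pulling back to $S^m\times S^m$ shows that $(\alpha\cup\beta)(xy)=\pm\alpha(x)\beta(y)\pm\alpha(y)\beta(x)$. Hence
\[
(\alpha_i\cup\beta_j)(z)=\pm\delta_{ij}\,p^{j+2c}\in R/p^NR,\qquad r\le i,j\le2r.
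\]
The determinant of this matrix is $\pm p^e$ with $e<N$, which is nonzero by \eqref{eq:pure}.

On the other hand, evaluate the cup products on the $r$ simplices by the Alexander--Whitney formula. This writes the same matrix as the product of an $(r+1)\times r$ matrix and an $r\times(r+1)$ matrix. Its determinant is therefore zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}
For sufficiency we need an algebraic form of Dwyer's convergence argument \cite{Dwyer}. A tower of groups is \emph{pro-zero} if each of its terms receives the zero map from some later term.

\begin{lemma}\label{lem:nilpotent}
Let $M$ be a non-negatively graded left dg $A$-module such that each $H_j(M)$ is killed by a power of $\mathfrak a$. Then the tower $\{H_i(J^n\otimes_AM)\}_n$ is pro-zero for every $i$.
\end{lemma}

\begin{proof}
As a graded module, $J^n\otimes_AM$ is $V^{\otimes n}\otimes_RM$, so it is exact in $M$. Filtering by the degree in $V^{\otimes n}$ shows that $H_i(J^n\otimes_AM)=0$ whenever $H_j(M)=0$ for all $j\le i$. In particular, $J^n\otimes_A-$ preserves quasi-isomorphisms.

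Pro-zero towers are closed under subobjects, quotients and extensions. Using the truncations of $M$, we may therefore replace $M$ by one of the modules $H_j(M)$ with $j\le i$. Filtering this module by the powers of $\mathfrak a$, we may further assume that $JM=0$. In that case the maps $J^{n+1}\otimes_AM\to J^n\otimes_AM$ are zero.
\end{proof}

Let $M$ be either $A$ or the cone of $p\colon A\to A$, so that $J^n\otimes_AM=J^nM$. If Lemma~\ref{lem:nilpotent} applies to $M$, then $H_i(M)\to\{H_i(M/J^nM)\}_n$ is a pro-isomorphism. The Milnor exact sequence then shows that
\begin{equation}\label{eq:M}
M\longrightarrow\varprojlim M/J^nM
\end{equation}
is a quasi-isomorphism.

\emph{Sufficiency.} If $\pi$ is a finite $p$-group, then some power of $\mathfrak a$ lies in $p\Z[\pi]$. So in cases (a) and (b) the lemma applies to $M=A$, and \eqref{eq:completion} is an isomorphism.

In case (c) the lemma applies to the cone of $p$, whose homology is killed by $p^2$. By \eqref{eq:M}, $p$ acts invertibly on the homology of the cone of $A\to\widehat A$. To see that this homology vanishes, it suffices to show that $H_*(A)$ and $H_*(\widehat A)$ are derived $p$-complete in each degree.

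By Serre's theorem, the integral homology groups of $Y$ and of the universal cover of $|S|$ lie in $\Sp$. Since $\pi$ is finite, the Cartan--Leray spectral sequence gives the same for $S$. The K\"unneth formula then gives it for the integral form of each complex $J^n/J^{n+1}=V^{\otimes n}$. For $\Gamma\in\Sp$, both $\Gamma\otimes R$ and $\mathrm{Tor}(\Gamma,R)$ are derived $p$-complete. Hence so are the homology groups of $A$ and of each $A/J^n$. By the Milnor sequence, so are those of $\widehat A$.

\emph{Necessity.} Let $\pi\ne1$. Suppose that \eqref{eq:completion} is an isomorphism in a degree $n$ with $H_n(Y;R)\ne0$. By Lemmas~\ref{lem:summable} and~\ref{lem:group}, $\pi$ is a finite $p$-group and $H_n(Y;R)$ is derived $p$-complete. This proves the last assertion of the theorem.

If \eqref{eq:completion} is an isomorphism in all degrees, then $\pi$ is a finite $p$-group and every $H_n(Y;R)$ is derived $p$-complete, including $H_0(Y;R)=R$. If $p$ is nilpotent in $R$, then (b) holds. Otherwise Lemma~\ref{lem:higher} shows that $\pi_{n+1}X=\pi_nY$ lies in $\Sp$ for all $n\ge1$, and (c) holds. \qed

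\end{document}
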